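\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dG}{\,\mathrm{d}\Gamma}
\newcommand{\dm}{\,\mathrm{d}\mathsf{m}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\nn}{\boldsymbol{n}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A maximum principle in the mean]{A maximum principle in the mean for Cahn--Hilliard equations with dynamic boundary conditions}
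\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cahn--Hilliard equation has no pointwise maximum principle. Linear numerical schemes for it therefore rely on truncated potentials, on stabilization parameters that grow as the interface width $\varepsilon$ decreases, or on auxiliary variables.
We show that a maximum principle holds after averaging. For the polynomial double-well potential and initial data that are bounded by $k>2/\sqrt3$ and may oscillate on the scale $\varepsilon$, the mean of the phase-field over any ball of radius $\varrho\geq\varepsilon$ is bounded by $k+C(\varepsilon/\varrho)^\alpha$ at all times. The analogous estimate for the logarithmic potential separates the local means from the pure phases.
For potentials of quartic growth, we deduce a pointwise bound independent of $\varepsilon$ and of time. This extends a theorem of Caffarelli and Muler (Arch.\ Ration.\ Mech.\ Anal., 1995) from truncated potentials to the standard one.
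The results hold on convex domains in two and three dimensions, for Neumann conditions and for dynamic boundary conditions with a positive adsorption rate.
As a consequence, the potential can be truncated at a level independent of $\varepsilon$ without changing the solution.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Cahn and Hilliard \cite{CH}, the unmixing of a binary material in a container $\Omega_0\subset\R^d$, $d\in\{2,3\}$, has been modelled by
\begin{equation}\label{eq:CH}
\partial_t\phi=\Delta\mu,\qquad \mu=-\varepsilon^2\Delta\phi+F'(\phi)\qquad\text{in }\Omega_0\times(0,\infty).
\end{equation}
The classical boundary conditions on $\Gamma_0:=\partial\Omega_0$ are
\begin{equation}\label{eq:neumann}
\nabla\mu\cdot\nn=\nabla\phi\cdot\nn=0.
\end{equation}
The small parameter $\varepsilon$ is the width of the interfaces, and the most common potentials $F$ are
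\[
W_{\rm pol}(s)=\tfrac14(s^2-1)^2,\qquad
W_{\log}(s)=\tfrac\vartheta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\tfrac{\vartheta_c}2s^2 .
\]
Interactions with the wall are described by a surface energy with a potential $G$, together with a dynamic boundary condition (cf.~\cite{FMD,GMS,LW}). Besides \eqref{eq:neumann}, we consider the conditions of Knopf, Lam, Liu and Metzger \cite{KLLM} in the form
\begin{subequations}\label{eq:dbc}
\begin{align}
\partial_t\phi&=\Delta_\Gamma\theta-\beta\varepsilon^{-1}\nabla\mu\cdot\nn&&\text{on }\Gamma_0\times(0,\infty),\\
\theta&=-\varepsilon^2\Delta_\Gamma\phi+G'(\phi)+\varepsilon\nabla\phi\cdot\nn&&\text{on }\Gamma_0\times(0,\infty),\\
\varepsilon\nabla\mu\cdot\nn&=\xi(\beta\theta-\mu)&&\text{on }\Gamma_0\times(0,\infty).
\end{align}
\end{subequations}
Here $\beta>0$ is a weight and $\xi\in(0,\infty]$ is the adsorption rate. The value $\xi=\infty$ stands for $\beta\theta=\mu$, which is the model of \cite{GMS}. The powers of $\varepsilon$ make the wall energy comparable to the interfacial energy, as in Young's law. Equivalently, all material parameters are fixed and the container has size $1/\varepsilon$.

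A basic difficulty with \eqref{eq:CH} is the lack of a maximum principle. If $\phi_0(x)=k-|x|^4$ near the origin, then $\partial_t\phi(0,0)>0$, however large $k$ is. For $W_{\rm pol}$, energy estimates give $L^\infty$-bounds (cf.~\cite{EZ}), but these deteriorate as $\varepsilon\searrow0$. Caffarelli and Muler \cite{CM} obtained a bound independent of $\varepsilon$ on the whole space, for potentials that are quadratic outside a bounded interval. For polynomial potentials on $\R^3$, Pennant and Zelik \cite{PZ} proved well-posedness in uniformly local spaces, with bounds that grow in time. For $W_{\log}$, solutions stay away from $\pm1$ in two dimensions \cite{MZ}, but the distance obtained again depends on $\varepsilon$.

This difficulty has shaped the numerical treatment of the equation. Stabilized linear schemes need a bound on $F''(\phi)$. It is customary to truncate $W_{\rm pol}$, on the expectation that the solution never reaches the truncation level (cf.~\cite{SY,FTY}, and \cite{BZ} for dynamic boundary conditions). Without truncation, Li, Qiao and Tang \cite{LQT} proved stability with a stabilization parameter that grows as $\varepsilon\searrow0$; see \cite{LNY} for recent work without Lipschitz assumptions on the phase field crystal equation. The scalar auxiliary variable method \cite{SXY} avoids the question at the price of a modified energy. Metzger \cite{M} proved its convergence for the model of \cite{KLLM}, motivated by exactly these drawbacks of stabilized schemes. We are not aware of a published $L^\infty$-bound for $W_{\rm pol}$ and general data that is uniform in $\varepsilon$ and in time, even under \eqref{eq:neumann}.

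In this paper, we show that the maximum principle fails only on the scale of the interface width. Let $\Omega_0$ be convex, $F=W_{\rm pol}$, $|\phi_0|\leq k$ with $k>2/\sqrt3$, and $\varepsilon|\nabla\phi_0|\leq M$. Such data may have energy of the order of the volume, so spinodal decomposition is included. Theorems \ref{th:mean} and \ref{th:pointwise} give
\begin{gather}
\Big|\fint_{\Omega_0\cap B_\varrho(x)}\phi(y,t)\,\mathrm{d}y\Big|\leq k+C\Big(\frac\varepsilon\varrho\Big)^{\alpha}\qquad\text{for }x\in\overline{\Omega_0},\ \ \varepsilon\leq\varrho\leq1,\ \ t\geq0,\label{eq:intro:mean}\\
\sup_{t\geq\varepsilon^2}\norm{\phi(t)}_{L^\infty(\Omega_0)}\leq C,\label{eq:intro:sup}
\end{gather}
where $\alpha>0$ is an absolute constant and $C$ does not depend on $\varepsilon$. If the initial chemical potential is bounded, \eqref{eq:intro:sup} holds for all $t\geq0$. The threshold $2/\sqrt3$ does not depend on the wall energy. It is the same as for the invariant intervals of the viscous diffusion equation of Novick-Cohen and Pego \cite{NCP}. Estimate \eqref{eq:intro:mean} also holds for $W_{\log}$, with a threshold smaller than one, in two and three dimensions.

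The proof starts from a local energy estimate, which shows that $\mu$ varies slowly on the scale $\varepsilon$. For levels $k$ above the threshold, this forces $\phi-k$ and $\mu-F'(k)$ to have the same sign, up to a small error. Hence $\phi-k$ almost solves a linear equation of \emph{second} order with a positive measurable coefficient. A duality argument then yields one step of a De Giorgi iteration on each length scale, and the errors are summable over the scales.

Several tools are borrowed. Weighted energy estimates for \eqref{eq:CH} appear in \cite{PZ}, and the control of the mean of $\mu$ goes back to \cite{KNP}. Our time increments are estimated by localizing the Nikolskii estimates of \cite{M}. The $L^2$ duality estimate is the one used by Pierre and Schmitt \cite{PS}. Iterating from large scales down to a microscopic one is familiar from homogenization \cite{AL,AS}.

Section \ref{sec:setting} contains the assumptions and the weak formulation. In Section \ref{sec:local}, we derive local estimates under an a priori hypothesis on the local means of $\phi$. In Section \ref{sec:iteration}, we remove this hypothesis and prove the maximum principle in the mean. Section \ref{sec:pointwise} contains the pointwise bound and its consequences.

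\medskip
\underline{Notation:} We rescale lengths by $\varepsilon$ and time by $\varepsilon^2$. From now on, \eqref{eq:CH}--\eqref{eq:dbc} thus hold with $\varepsilon=1$ on $\Omega=L\Omega_0$, where $L$ is the reciprocal of the original $\varepsilon$. We set $\Gamma:=\partial\Omega$.

A pair $v=(v_\Omega,v_\Gamma)$ is regarded as one function on $\Omega\cup\Gamma$, and $\nabla v$ means $\nabla_\Gamma v_\Gamma$ on $\Gamma$. We use the measure $\mathrm{d}\mathsf m=\mathrm{d}x+\beta^{-1}\mathrm{d}\Gamma$. Its Lebesgue spaces are denoted by $\LL^p$, and $(\cdot,\cdot)$ and $\norm\cdot$ are the inner product and the norm of $\LL^2$. With $[v]:=v_\Gamma-v_\Omega|_\Gamma$, we set
\[
\V:=\{v\in H^1(\Omega)\times H^1(\Gamma):[v]=0\},\qquad
\HH:=\begin{cases}H^1(\Omega)\times H^1(\Gamma)&\text{if }\xi<\infty,\\ \V&\text{if }\xi=\infty.\end{cases}
\]
For the Neumann conditions, all surface components and surface integrals are omitted throughout, and $\V=\HH=H^1(\Omega)$. The symbol $\fint$ denotes a mean value with respect to the Lebesgue measure.

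\section{Weak solutions on large domains}\label{sec:setting}

We make the following assumptions on the domain, the boundary conditions and the potentials.
\begin{itemize}
\item[\textbf{(S)}] $\Omega=L\Omega_0$ with $L\geq1$, where $\Omega_0\subset\R^d$ is open, convex and of diameter one, and $d\in\{2,3\}$.
\item[\textbf{(B)}] We impose either \eqref{eq:neumann}, or \eqref{eq:dbc} with $\beta>0$ and $\xi\in[\xi_0,\infty]$ for some $\xi_0>0$.
\item[\textbf{(P)}] $F$ and $G$ are nonnegative, and one of the following holds.
\begin{itemize}
\item[\textbf{(P1)}] $F,G\in C^2(\D)$ with $\D:=\R$, and there are $c,C>0$ such that
\[
cs^2-C\leq F''(s)\leq C(1+s^2),\qquad -C\leq G''(s)\leq C(1+s^2).
\]
\item[\textbf{(P2)}] Up to additive constants, $F$ and $G$ are of the form $W_{\log}$ with positive parameters, and $\D:=(-1,1)$.
\end{itemize}
\end{itemize}
The thresholds for the maximum principle are
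\begin{align*}
k^*&:=\inf\{k\in\D:\ F''(s)>0\text{ for all }s\geq k,\ \ F'(s)<F'(k)\text{ for all }s<k\},\\
k_*&:=\sup\{k\in\D:\ F''(s)>0\text{ for all }s\leq k,\ \ F'(s)>F'(k)\text{ for all }s>k\},
\end{align*}
where $s$ ranges over $\D$. For $W_{\rm pol}$ we have $k^*=-k_*=2/\sqrt3$, and for $W_{\log}$ we have $k^*=-k_*<1$. On the initial data we assume:
\begin{itemize}
\item[\textbf{(I)}] $\phi_0\in\V$ and $k_-\leq\phi_0\leq k_+$, where $k_\pm\in\D$, $k_-<k_*$ and $k_+>k^*$. Moreover, $\int_{B_1(x)}|\nabla\phi_0|^2\dm\leq M$ for all $x$.
\end{itemize}
These assumptions are in force throughout. Constants $c,C>0$ depend only on $\Omega_0$, $F$, $G$, $\beta$, $\xi_0$, $k_\pm$ and $M$. In particular, they do not depend on $L$, on $\xi$ or on time.

We fix $\kappa\in(0,1)$ such that
\[
I:=[k_+-2\kappa,k_++2\kappa]\subset\D\cap(k^*,\infty),\qquad [k_--2\kappa,k_-+2\kappa]\subset\D\cap(-\infty,k_*).
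\]
Then
\begin{equation}\label{eq:slope}
\frac{F'(s)-F'(k)}{s-k}\geq c\qquad\text{for all }k\in I,\ s\in\D\setminus\{k\}.
\end{equation}
Indeed, the quotient extends to a positive continuous function on $\D\times I$ that tends to infinity at the ends of $\D$.

For a bounded weight $\rho\geq0$, we define
\begin{align*}
a_\rho(u,v)&:=\int_\Omega\rho\nabla u\cdot\nabla v\dx+\int_\Gamma\rho\nabla u\cdot\nabla v\dG,\\
b_\rho(u,v)&:=\int_\Omega\rho\nabla u\cdot\nabla v\dx+\beta^{-2}\int_\Gamma\rho\nabla u\cdot\nabla v\dG+\xi\int_\Gamma\rho[u][v]\dG,
\end{align*}
where the last term is omitted if $\xi=\infty$. We abbreviate $a_\rho(u):=a_\rho(u,u)$, $b_\rho(u):=b_\rho(u,u)$ and $\norm u_\rho^2:=(\rho u,u)$. The index is dropped if $\rho\equiv1$, and a set as index stands for its indicator function. Let $\gamma:=(1,\beta)$. For Lipschitz weights,
\begin{equation}\label{eq:leibniz}
\begin{aligned}
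a(u,\rho v)&=a_\rho(u,v)+(\gamma\nabla u\cdot\nabla\rho,v),\\
b(u,\rho v)&=b_\rho(u,v)+(\gamma^{-1}\nabla u\cdot\nabla\rho,v).
\end{aligned}
\end{equation}

We write $\mu$ also for the pair $(\mu,\beta\theta)$, and we set $W:=(F,\beta G)$, $f:=W'$ and $\E_\rho(\phi):=\frac12a_\rho(\phi)+(\rho,W(\phi))$. The weak formulation of the problem is
\begin{subequations}\label{eq:weak}
\begin{align}
(\partial_t\phi,\Psi)+b(\mu,\Psi)&=0&&\text{for all }\Psi\in\HH,\label{eq:weak:1}\\
(\mu,\psi)&=a(\phi,\psi)+(f(\phi),\psi)&&\text{for all }\psi\in\V.\label{eq:weak:2}
\end{align}
\end{subequations}
For each $L$, it has a unique solution with $\phi(0)=\phi_0$ and
\begin{equation}\label{eq:reg}
\begin{gathered}
\phi\in C([0,\infty);\V)\cap H^1_{\rm loc}((0,\infty);\V),\\
\mu\in L^2_{\rm loc}([0,\infty);\HH),\qquad f(\phi)\in L^2_{\rm loc}([0,\infty);\LL^2).
\end{gathered}
\end{equation}
This is standard (cf.~\cite{KNP,AW,KLLM}), and we only recall the reason. Let $\norm\cdot_*$ be the norm dual to $b^{1/2}$ on functions of mean zero. For such functions in $\V$ we have $\norm v^2\leq C\norm v_*a(v)^{1/2}$. Since $W''\geq-C$, the energy is convex up to a multiple of $\norm\cdot_*^2$, and \eqref{eq:weak} is its gradient flow. The theory in \cite{Brezis} gives a unique solution with continuous energy for which $\norm{\partial_t\phi}_*$ is locally bounded on $(0,\infty)$. Difference quotients then give the regularity of $\partial_t\phi$. Under (P2), the $\LL^2$-bound for $f(\phi)$ comes from testing with regularizations of $\operatorname{artanh}\phi$. We use \eqref{eq:reg} only to justify our computations.

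Finally, we collect some consequences of (S). For $x\in\overline\Omega$ and $R\geq1$, let
\[
D_R(x):=\Omega\cap B_R(x),\qquad R_*:=\min\{R,L\}.
\]
The convex set $D=D_R(x)$ has diameter at most $2R_*$ and contains $x+(R_*/L)(\Omega-x)$. It therefore contains a ball of radius $R_*/C_0$, with $C_0\geq1$ depending only on $\Omega_0$. Consequently, $|D|$ is comparable to $R_*^d$. The area of $\partial D$ and the volume of $\{y\in D:\dist(y,\partial D)<1\}$ are at most $C|D|/R_*$. The Poincar\'e inequality holds on $D$ with constant $CR_*$, and
\begin{equation}\label{eq:sobolev}
\Big(\fint_Dv^6\Big)^{1/3}\leq C\fint_D\big(v^2+R_*^2|\nabla v|^2\big),\qquad
\int_{\partial D}|v|\leq C\int_D\big(|\nabla v|+R_*^{-1}|v|\big).
\end{equation}
By scaling the Gagliardo--Nirenberg inequalities on $\Omega_0$ and $\Gamma_0$, we also have
\begin{equation}\label{eq:sobolev:global}
\norm v_{\LL^6}\leq C\big(\norm v+\norm{\nabla v}\big)\qquad\text{for all }v\in\HH.
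\end{equation}
For a ball $B=B_s(z)\subset\Omega$, we put
\[
\zeta_B(y):=(1-|y-z|/s)_+^4,\qquad v_B:=\int_B\zeta_Bv\dx\Big/\int_B\zeta_B\dx.
\]
If $1\leq C_0s\leq L$, then each $D_{C_0s}(x)$ contains such a ball. The Poincar\'e and trace inequalities and $\xi\geq\xi_0$ give
\begin{equation}\label{eq:poincare}
\int_{B_{C_0s}(x)}v^2\dm\leq C\big(s^d|v_B|^2+s^2b_{B_{C_0s}(x)}(v)\big)\qquad\text{for all }v\in\HH.
\end{equation}
A \emph{weight of scale $R$} is a multiple $\rho$ of $\exp(-|\cdot-x|/R)$, where $x\in\overline\Omega$ and $R\geq1$, normalized by $\int\rho\dm=1$. It satisfies $|\nabla\rho|\leq\rho/R$ and is comparable to $R_*^{-d}$ on $B_{2R}(x)$.

\section{Local estimates in space and time}\label{sec:local}

The localized energy balance contains a flux term involving $\partial_t\phi\,\nabla\phi$. We control it by fractional regularity in time, which requires no smoothness of $\Gamma$.

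\begin{lemma}\label{lem:nikolskii}
Let $\rho$ be a weight of scale $R$ and $N:=(b_\rho(\mu)+R^{-2}\norm\mu_\rho^2)^{1/2}$. For $J=(t_1,t_2)\subset(0,\infty)$ and $0<h<|J|\leq2$, the increment $u(t):=\phi(t+h)-\phi(t)$ satisfies
\begin{equation}\label{eq:nikolskii}
\int_{t_1}^{t_2-h}\big(h^{-3/2}\norm u_\rho^2+h^{-1}a_\rho(u)\big)\dt\leq C\norm N_{L^2(J)}^2.
\end{equation}
If $t_1>0$, we also have
\begin{equation}\label{eq:flux}
\Big|\int_J(\gamma\nabla\phi\cdot\nabla\rho,\partial_t\phi)\dt\Big|\leq\frac CR\norm N_{L^2(J)}\Big(\norm N_{L^2(J)}+\sup_J\E_\rho(\phi)^{1/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(t):=\int_t^{t+h}N$. Integrating \eqref{eq:weak:1} gives
\[
|(u,\rho\Psi)|\leq CZ\big(b_\rho(\Psi)^{1/2}+R^{-1}\norm\Psi_\rho\big).
\]
The choice $\Psi=u$ yields
\[
\norm u_\rho^2\leq C\big(Za_\rho(u)^{1/2}+Z^2\big).
\]
Next we choose $\Psi=\mu(t+h)-\mu(t)$ and test the difference of \eqref{eq:weak:2} at the two times with $\rho u$. As $f'\geq-C$, we obtain
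\[
a_\rho(u)\leq CZ\big(N(t)+N(t+h)\big)+C\norm u_\rho^2.
\]
Together, these inequalities imply $a_\rho(u)\leq CZ(N(t)+N(t+h)+Z)$. Since $\norm Z_{L^2}\leq h\norm N_{L^2(J)}$, both estimates in \eqref{eq:nikolskii} follow.

Let $|\cdot|_s$ be the Gagliardo seminorm of $H^s(J)$. Differentiation maps $H^{2/3}(J)$ boundedly into the dual of $H^{1/3}(J)=H_0^{1/3}(J)$, see \cite[Section 1.4]{Grisvard}. By scaling,
\[
\Big|\int_Jv'\psi\dt\Big|\leq C|v|_{2/3}\big(|\psi|_{1/3}+|J|^{-1/3}\norm\psi_{L^2(J)}\big).
\]
Expansion in an orthonormal basis extends this to functions with values in $L^2(\rho\,\mathrm d\mathsf m)$. We take $v=\phi$ and $\psi=\gamma\nabla\phi\cdot\nabla\rho/\rho$. By \eqref{eq:nikolskii},
\[
|\phi|_{2/3}\leq C|J|^{1/12}\norm N_{L^2(J)},\qquad |\psi|_{1/3}\leq CR^{-1}\norm N_{L^2(J)}.
\]
Since also $\norm\psi_{L^2(J)}\leq CR^{-1}|J|^{1/2}\sup_J\E_\rho(\phi)^{1/2}$, we obtain \eqref{eq:flux}.
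\end{proof}

The remaining estimates are conditional on the following hypothesis, which involves a radius $r$ and a time $T>0$.
\begin{itemize}
\item[\textbf{(H)}] We have $1\leq r\leq L/C_0$, and $\phi(t)_B\in[k_--\kappa,k_++\kappa]$ for every ball $B\subset\Omega$ of radius $r$ and every $t\in[0,T]$.
\end{itemize}
It is essential that \emph{the constants below do not depend on $r$ or $T$}. We will fix $r$ only in the proof of Theorem \ref{th:mean}.

\begin{lemma}\label{lem:static}
Assume {\rm(H)} and let $\rho$ be a weight of scale $R\geq r$. For almost all $t\in(0,T)$,
\begin{equation}\label{eq:static}
\E_\rho(\phi)+\norm\mu_\rho^2\leq C\big(1+r^2b_\rho(\mu)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B\subset\Omega$ be a ball of radius $r$, and let $\zeta:=\zeta_B$ and $\Theta^2:=r^2\fint_B|\nabla\mu|^2$. We test \eqref{eq:weak:2} with $\zeta(\phi-\phi_B)$. This function has integral zero, so we may replace $\mu$ by $\mu-\mu_B$. Using $|\nabla\zeta|\leq C\zeta^{3/4}$ and Poincar\'e's inequality, we get
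\[
\fint_B\zeta\Big(\tfrac12|\nabla\phi|^2+F'(\phi)(\phi-\phi_B)\Big)
\leq C\fint_B\zeta^{1/2}(\phi-\phi_B)^2+C\Theta\Big(\fint_B\zeta(\phi-\phi_B)^2\Big)^{1/2}.
\]
Testing with $\zeta$ gives
\[
|\mu_B|\leq C\fint_B\big(\zeta|F'(\phi)|+\zeta^{1/2}|\nabla\phi|\big).
\]
By (H), $\phi_B$ lies in a fixed compact subset of $\D$.

Under (P1), this implies $F'(\phi)(\phi-\phi_B)\geq c\phi^4-C$. The quantity $X:=1+\fint_B\zeta(|\nabla\phi|^2+\phi^4)$ thus satisfies $X\leq CX^{1/2}+C\Theta X^{1/4}$. Hence $|\mu_B|\leq CX^{3/4}\leq C(1+\Theta)$.

Under (P2), we have $|\phi|\leq1$ and $F'(\phi)(\phi-\phi_B)\geq c|F'(\phi)|-C$. This again gives $|\mu_B|\leq C(1+\Theta)$.

We insert this bound into \eqref{eq:poincare} with $s=r$, multiply by $\rho(x)$, and sum over a maximal $r$-separated set of points $x\in\overline\Omega$. As $R\geq r$, this proves the estimate for $\norm\mu_\rho^2$.

Finally, we test \eqref{eq:weak:2} with $\rho\phi$ and use $f(s)s\geq W(s)-C(1+s^2)$ to find
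\[
\E_\rho(\phi)\leq C\big(1+\norm\mu_\rho^2+\norm\phi_\rho^2\big).
\]
The trace inequality for $\rho\phi^2$ and the bound $\phi^4\leq C(1+F(\phi))$ give $\norm\phi_\rho^2\leq C(1+\E_\rho(\phi))^{3/4}$. The last term can therefore be absorbed.
\end{proof}

\begin{lemma}\label{lem:energy}
Assume {\rm(H)}. Let $\rho$ be a weight of scale $R\geq r$, and let $J\subset(0,T)$ be an interval with $|J|\leq4R^2$. Then
\[
\max_{[0,T]}\E_\rho(\phi)+\int_J\big(b_\rho(\mu)+R^{-2}\norm\mu_\rho^2\big)\dt\leq C.
\]
\end{lemma}

\begin{proof}
It suffices to consider $R\geq C_1r$ with a large constant $C_1$, because a weight of scale $R\in[r,C_1r]$ is bounded by a constant times a weight of scale $C_1r$.

Write $E(t):=\E_\rho(\phi(t))$ and $E^*:=\max_{[0,T]}E=E(t^*)$. By (I), $E(0)\leq C$. Testing \eqref{eq:weak} with $\Psi=\rho\mu$ and $\psi=\rho\,\partial_t\phi$ gives
\[
E'+b_\rho(\mu)=-(\gamma^{-1}\nabla\mu\cdot\nabla\rho,\mu)-(\gamma\nabla\phi\cdot\nabla\rho,\partial_t\phi).
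\]
By Lemma \ref{lem:static}, the first term on the right is at most $(\frac18+Cr/R)b_\rho(\mu)+CR^{-2}$, and $N^2\leq C(b_\rho(\mu)+R^{-2})$. We apply \eqref{eq:flux} to the second term. For $C_1$ large and $0\leq s<t\leq\min\{s+1,T\}$, we obtain
\begin{equation}\label{eq:energy:step}
E(t)+\frac12\int_s^tb_\rho(\mu)\leq E(s)+CR^{-2}(1+E^*).
\end{equation}
Summing at most $2r^2$ of these inequalities shows that
\begin{equation}\label{eq:energy:max}
E^*+\frac12\int_s^{t^*}b_\rho(\mu)\leq E(s)+CC_1^{-2}(1+E^*)\qquad\text{for }(t^*-r^2)_+\leq s\leq t^*.
\end{equation}
If $t^*\leq r^2$, the choice $s=0$ gives $E^*\leq C$. Otherwise, the choice $s=t^*-r^2$ and $E(s)\leq E^*$ give
\[
\int_{t^*-r^2}^{t^*}b_\rho(\mu)\leq CC_1^{-2}(1+E^*).
\]
We now average \eqref{eq:energy:max} over $s$ and use \eqref{eq:static}. This yields $E^*\leq C+CC_1^{-2}(1+E^*)$, so again $E^*\leq C$.

Summing \eqref{eq:energy:step} over $J$ bounds the integral of $b_\rho(\mu)$, and \eqref{eq:static} bounds that of $R^{-2}\norm\mu_\rho^2$.
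\end{proof}

Next we compare $\phi$ with $\mu$. Let $P$ be the projection of $\R$ onto $I$. Let $q:\R\to I$ be the inverse of $F'|_I$, extended continuously by constants. It is nondecreasing and Lipschitz. In $\Omega$, we define the defect
\[
\delta:=P(\phi)-q(\mu).
\]
Given $D=D_R(x)$ and an interval $J$, we write
\[
\avg v:=R^{-2}\int_J\fint_Dv\dx\dt.
\]

\begin{lemma}\label{lem:balls}
Assume {\rm(H)}. Let $r\leq R\leq2L^2$, $x\in\overline\Omega$, $D=D_R(x)$, and let $J\subset(0,T)$ be an interval with $|J|\leq4R^2$. Then
\begin{subequations}
\begin{align}
\max_{[0,T]}\fint_D\big(|\nabla\phi|^2+\phi^4\big)+\avg{\mu^2+R^2|\nabla\mu|^2}+R^{-2}\int_J\Big(\fint_D\mu^6\Big)^{1/3}&\leq C,\label{eq:bulk}\\
\max_{[0,T]}\int_{\Gamma\cap B_R(x)}(1+\phi^2)\dG+R^{-2}\int_J\int_{\Gamma\cap B_R(x)}\mu_\Gamma^2\dG\dt&\leq C|D|R^{-1/6},\label{eq:surface}\\
\avg{\delta^2}&\leq CR^{-1/4}.\label{eq:defect}
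\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Note that $R_*\geq(R/2)^{1/2}$. Estimate \eqref{eq:bulk} follows from Lemma \ref{lem:energy} and \eqref{eq:sobolev}, and it also holds on $D_{2R}(x)$.

The trace inequality gives $\int_{\Gamma\cap B_R(x)}|\phi|^3\leq C|D|$. By H\"older's inequality, the first term in \eqref{eq:surface} is at most $C|D|R_*^{-1/3}$. Similarly,
\[
\int_{\Gamma\cap B_R(x)}\mu_\Gamma^2\leq CR_*^{-1}\int_D\big(\mu^2+R^2|\nabla\mu|^2\big)+2\xi_0^{-1}b_{B_R(x)}(\mu),
\]
so the second term is at most $C|D|R_*^{-1}$.

For \eqref{eq:defect}, we first check that
\begin{equation}\label{eq:sign}
(F'(\phi)-\mu)\,\delta\geq c\,\delta^2.
\end{equation}
If $\delta>0$, then $q(\mu)<\max I$ and $P(\phi)>\min I$. Hence $\mu\leq F'(q(\mu))$ and $\phi\geq P(\phi)$, and \eqref{eq:slope} gives $F'(\phi)-\mu\geq c(\phi-q(\mu))\geq c\delta$. If $\delta<0$, then in the same way $\mu\geq F'(q(\mu))$ and $\phi\leq P(\phi)$, so $\mu-F'(\phi)\geq c|\delta|$.

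Let $\eta$ be the product of $\min\{1,\dist(\cdot,\Gamma)\}$ with a standard cut-off function between $B_R(x)$ and $B_{2R}(x)$. We test \eqref{eq:weak:2} with $\eta\delta\in H_0^1(\Omega)$. Since $\delta$ is bounded and $\nabla\phi\cdot\nabla P(\phi)\geq0$, inequality \eqref{eq:sign} gives
\[
\int_\Omega\eta\,\delta^2\leq C\int_{D_{2R}(x)}|\nabla\phi|\big(|\nabla\mu|+|\nabla\eta|\big).
\]
Both $\int_\Omega|\nabla\eta|^2$ and the volume of $D\cap\{\eta<1\}$ are at most $C|D|/R_*$. Therefore $\avg{\delta^2}\leq C(R^{-1}+R_*^{-1/2})$.
\end{proof}

\section{From large to small scales}\label{sec:iteration}

We treat upper bounds only. Lower bounds follow by passing to $-\phi$ and the potentials $F(-\,\cdot)$, $G(-\,\cdot)$. For a level $k\in[k_+,k_++\kappa]$, we set
\[
w:=\phi-k,\qquad n:=\mu-F'(k),\qquad p:=q(\mu)-k.
\]
Constants lie in the kernel of $b$, so
\begin{equation}\label{eq:primal}
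(\partial_tw,\Psi)+b(n,\Psi)=0\qquad\text{for all }\Psi\in\HH.
\end{equation}
We have $P(\phi)-k=p+\delta$, and $k$ has distance at least $\kappa$ from the endpoints of $I$. In $\Omega$, therefore, $p$ has the sign of $n$, $w$ has the sign of $p+\delta$, and
\begin{equation}\label{eq:elementary}
c\min\{|n|,1\}\leq|p|\leq C\min\{|n|,1\},\qquad|p+\delta|\leq|w|\leq C(1+|\phi|)|p+\delta|.
\end{equation}
In particular,
\begin{equation}\label{eq:wplus}
w_+\leq C(1+|\phi|)\big(\mathbf 1_{\{n>0\}}+|\delta|\big).
\end{equation}
The next lemma shows that \eqref{eq:primal} is close to a linear equation of second order.

\begin{lemma}\label{lem:decomposition}
Assume {\rm(H)} and let $r\leq R\leq2L^2$. There is a decomposition $w=\sigma n+z$ on $\overline\Omega\times(0,T)$ with a measurable coefficient satisfying $R^{-1}\leq\sigma\leq CR$ and $\sigma|n|\geq c\min\{|n|,1\}$, such that for all $x$, $D$ and $J$ as in Lemma \ref{lem:balls}
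\begin{equation}\label{eq:remainder}
R^{-2}\int_J\int_{B_R(x)}\frac{z^2}\sigma\dm\dt\leq C|D|R^{-1/12}.
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma$ we take $\sigma:=1$. The surface part of \eqref{eq:remainder} then follows from \eqref{eq:surface}. In $\Omega$, let $\mathcal G:=\{|\delta|<|p|/2,\ |\phi|\leq R\}$ and
\[
\sigma:=\frac1R+\frac wn\quad\text{on }\mathcal G,\qquad\sigma:=\frac1R+\frac1{1+|n|}\quad\text{elsewhere}.
\]
The bounds for $\sigma$ follow from \eqref{eq:elementary}. On $\mathcal G$ we have $z=-n/R$.

Set $\tilde\delta:=\min\{1,|\delta|+|\phi|/R\}$. Outside $\mathcal G$, we have $|p|\leq2|\delta|$ or $\tilde\delta=1$. In both cases $|w|+\min\{|n|,1\}\leq C\tilde\delta(1+|\phi|)$. Thus, everywhere in $\Omega$,
\[
\frac{z^2}\sigma\leq C\tilde\delta^2(1+\phi^2)(1+|\mu|)+C\frac{n^2}R.
\]
We apply H\"older's inequality with exponents $3,2,6$ in space, and then the Cauchy--Schwarz and Jensen inequalities in time. By \eqref{eq:bulk}, \eqref{eq:defect} and $\tilde\delta\leq1$, we get
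\[
\avg{z^2/\sigma}\leq C\avg{\tilde\delta^2}^{1/3}+CR^{-1}\leq CR^{-1/12}.\qedhere
\]
\end{proof}

The coefficient $\sigma$ is neither continuous nor bounded uniformly in $R$. The following estimates for the dual problem do not depend on either property.

\begin{lemma}\label{lem:dual}
Let $J=(t_1,T)$. Let $\sigma$ and $S\geq0$ be bounded and measurable, with $\inf\sigma>0$. There is $\chi\in H^1(J;\LL^2)\cap L^\infty(J;\HH)$ with $\chi(T)=0$ such that
\begin{gather}
-(\sigma\partial_t\chi,\Psi)+b(\chi,\Psi)+R^{-2}(\chi,\Psi)=(\sigma S,\Psi)\qquad\text{for all }\Psi\in\HH,\label{eq:dual}\\
\int_J\norm{\sqrt\sigma\,\partial_t\chi}^2\dt+\sup_J\big(b(\chi)+R^{-2}\norm\chi^2\big)\leq2\int_J\norm{\sqrt\sigma S}^2\dt.\label{eq:dual:energy}
\end{gather}
Suppose that $\sigma S\leq g$ for a time-independent $g\in\LL^2$, and let $\bar\chi\in\HH$ solve $b(\bar\chi,\cdot)+R^{-2}(\bar\ch i,\cdot)=(g,\cdot)$. Then $0\leq\chi\leq\bar\chi$.
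\end{lemma}

\begin{proof}
We use the implicit Euler method backwards in time, replacing $\sigma$ and $\sigma S$ by their means over the subintervals. Testing with the increments of $\chi$ gives the discrete form of \eqref{eq:dual:energy}, because $(\fint\sigma S)^2\leq\fint\sigma\,\fint\sigma S^2$.

The space $\HH$ is closed under taking positive parts, and $b(v,v_+)\geq0$. Testing with $(-\chi)_+$ and with $(\chi-\bar\chi)_+$ therefore gives the two pointwise bounds by induction. The averaged coefficients converge boundedly almost everywhere, so a weak limit of the discrete solutions has all the stated properties.
\end{proof}

We measure the excess of $\mu$ above a level by
\[
Y(R,k):=\sup_{x\in\overline\Omega}\ R^{-2}\int_{(T-R^2)_+}^T\fint_{D_R(x)}\big(\mu-F'(k)\big)_+\dx\dt.
\]
This quantity is nonincreasing in $k$. From now on,
\[
\alpha:=\frac1{500}.
\]
The main step shows that smallness of $Y$ passes to the next smaller scale if the level is raised slightly.

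\begin{lemma}\label{lem:step}
Assume {\rm(H)} with $r$ sufficiently large. Let $r\leq R\leq L^2$, $h:=R^{-\alpha}$ and $k_+\leq l\leq k_++\kappa-2h$. Then
\[
Y(2R,l)\leq(2R)^{-1/16}\qquad\text{implies}\qquad Y(R,l+2h)\leq R^{-1/16}.
\]
\end{lemma}

\begin{proof}
Fix $x\in\overline\Omega$, and let $D:=D_R(x)$, $J:=((T-4R^2)_+,T)$ and $J':=((T-R^2)_+,T)$. We take $w$, $n$, $\sigma$ and $z$ for the level $k:=l+h$. Let $\chi$ be given by Lemma \ref{lem:dual} with
\[
S:=\min\{n_+,R\}\,\mathbf 1_{D\times J'},
\]
and set
\[
O:=R^{-2}\int_{J'}\fint_D\sigma nS\dx\dt.
\]
Since $S^2\leq nS$, estimate \eqref{eq:dual:energy} gives
\begin{equation}\label{eq:chi}
\int_J\norm{\sqrt\sigma\,\partial_t\chi}^2\dt+\sup_J\big(b(\chi)+R^{-2}\norm\chi^2\big)\leq2R^2|D|\,O.
\end{equation}
Our aim is to bound $O$.

\emph{Step 1: Decay of $\chi$.} We may take $g=CR^2\mathbf 1_D$ in Lemma \ref{lem:dual}. Let $\varpi:=\exp(c_1|\cdot-x|/R)$, with $c_1>0$ so small that
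\[
b(\bar\chi,\varpi^2\bar\chi)\geq-(\gamma^{-1}|\nabla\varpi|^2,\bar\chi^2)\geq-\tfrac12R^{-2}\norm{\varpi\bar\chi}^2.
\]
Testing the equation for $\bar\chi$ with $\varpi^2\bar\chi$ gives $\norm{\varpi\bar\chi}\leq CR^4|D|^{1/2}$.

Put $R':=R(\log R)^2$. Outside $B_{R'}(x)$, the $\LL^2$-norm of $\chi(t)$ is then smaller than any power of $R^{-1}$, uniformly in $t$. Now test \eqref{eq:dual} with $\tilde\eta^2\chi$, where the cut-off function $\tilde\eta$ vanishes on $B_{R'}(x)$ and equals one outside $B_{2R'}(x)$. This gives
\[
\int_Jb_{\tilde\eta^2}(\chi)\dt\leq C\int_J\big(\norm{\tilde\eta\chi}\,\norm{\sigma\partial_t\chi}+\norm{\chi\nabla\tilde\eta}^2\big)\dt.
\]
As $\sigma$, $S$ and $|D|$ are bounded by powers of $R$, the left-hand side is also smaller than any power of $R^{-1}$.

\emph{Step 2: Duality.} Let $\eta$ be a cut-off function that equals one on $B_{2R'}(x)$ and vanishes outside $B_{3R'}(x)$. If $T\leq4R^2$, set $t_0:=0$. Otherwise, $t_0\in(T-4R^2,T-R^2)$ will be chosen below. We test \eqref{eq:primal} with $\eta\chi$ and \eqref{eq:dual} with $\eta n$, and integrate over $(t_0,T)$. Using $w=\sigma n+z$ and \eqref{eq:leibniz}, we obtain
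\begin{align*}
R^2|D|\,O={}&\big(w(t_0),\eta\chi(t_0)\big)+R^{-2}\int_{t_0}^T(n,\eta\chi)\dt+\int_{t_0}^T(z,\eta\,\partial_t\chi)\dt\\
&+\int_{t_0}^T\big(\gamma^{-1}\nabla\eta,\,n\nabla\chi-\chi\nabla n\big)\dt=:A_1+A_2+A_3+A_4.
\end{align*}
We cover $\overline\Omega\cap B_{3R'}(x)$ by $m\leq C(\log R)^6$ balls $B_R(x_i)$ with $x_i\in\overline\Omega$, and write $D_i:=D_R(x_i)$. Step 1 and Lemma \ref{lem:energy} give $|A_4|\leq CR|D|$. By \eqref{eq:remainder} and \eqref{eq:chi},
\[
|A_3|\leq CR^2|D|\,m\,O^{1/2}R^{-1/24}.
\]

\emph{Step 3: The terms $A_1$ and $A_2$.} By \eqref{eq:sobolev} and \eqref{eq:chi}, we have $(\fint_{D_i}\chi(t)^6)^{1/6}\leq CR^2O^{1/2}$. Since $\chi\geq0$, every $v\in\LL^2$ satisfies
\begin{equation}\label{eq:pairing}
(v,\eta\chi(t))\leq CR^2|D|\,O^{1/2}\sum_{i=1}^m\bigg[\Big(\fint_{D_i}v_+^{6/5}\Big)^{5/6}+\Big(\frac1{|D|}\int_{\Gamma\cap B_R(x_i)}v^2\Big)^{1/2}\bigg].
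\end{equation}
We apply this to $v=w(t_0)$ and to $v=n(t)$. By \eqref{eq:surface}, the surface terms are at most $CR^{-1/12}$, in the second case after averaging in time.

For the bulk terms, let $\avg\cdot$ refer to $D_i$ and $J$. The assumption on $Y(2R,l)$ and $F'(k)-F'(l)\geq ch$ give
\[
\avg{n_+}\leq CR^{-1/16},\qquad\avg{\mathbf 1_{\{n>0\}}}\leq CR^{-1/16}h^{-1}.
\]
Interpolation with \eqref{eq:bulk} yields
\[
R^{-2}\int_J\Big(\fint_{D_i}n_+^{6/5}\Big)^{5/6}\leq C\avg{n_+}^{2/3}\avg{n^2}^{1/6}\leq CR^{-1/24}.
\]
By \eqref{eq:wplus}, H\"older's inequality with $\frac56=\frac14+\frac7{12}$, \eqref{eq:bulk} and \eqref{eq:defect},
\[
R^{-2}\int_J\Big(\fint_{D_i}w_+^{6/5}\Big)^{5/6}\leq C\avg{\mathbf 1_{\{n>0\}}}^{7/12}+C\avg{\delta^2}^{1/2}\leq CR^{-0.035}.
\]
Here we used $\frac7{12}(\frac1{16}-\alpha)>0.035$. If $T>4R^2$, we can therefore choose $t_0$ such that the bulk terms in \eqref{eq:pairing} for $v=w(t_0)$ sum to at most $CmR^{-0.035}$. If $t_0=0$, these terms vanish by (I).

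\emph{Step 4: Conclusion.} We have shown that $O\leq CmO^{1/2}R^{-0.035}+CR^{-1}$. Hence $O\leq Cm^2R^{-0.07}$.

Where $\mu>F'(k+h)$, we have $n\geq ch$ and thus $\sigma n\geq ch$. On $D\times J'$, this gives
\[
\big(\mu-F'(k+h)\big)_+\leq Ch^{-1}\sigma nS+n^2/R.
\]
As $x$ was arbitrary, $Y(R,l+2h)\leq C(\log R)^{12}R^{-0.068}$. For large $R$, this is at most $R^{-1/16}$.
\end{proof}

The iteration starts at a scale larger than the container, where conservation of mass can be used. This is the reason why the result is uniform in time.

\begin{lemma}\label{lem:start}
Assume {\rm(H)} with $r$ sufficiently large, and let $L^2\leq R\leq2L^2$. Then
\[
Y(R,k_++R^{-\alpha})\leq R^{-1/16}.
\]
\end{lemma}

\begin{proof}
Here $D_R(x)=\Omega$. Let $J:=((T-R^2)_+,T)$, $h:=R^{-\alpha}$, $k:=k_++h$ and $\bar\mu:=\fint_\Omega\mu$. Since $\int\phi\dm$ is conserved, \eqref{eq:surface} gives
\[
\fint_\Omega\phi(t)\leq k_++CR^{-1/6}\leq k-h/2.
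\]
Let $\mathcal T$ be the set of times at which $\bar\mu\geq F'(k)$. At such times $q(\bar\mu)\geq k$, and \eqref{eq:elementary} gives
\[
(k-\phi)_+\leq C(1+|\phi|)\big(|\delta|+|\mu-\bar\mu|\big).
\]
Hence $h^2\leq C\fint_\Omega(\delta^2+|\mu-\bar\mu|^2)$ on $\mathcal T$.

By Poincar\'e's inequality and \eqref{eq:bulk}, $\avg{|\mu-\bar\mu|^2}\leq CL^2R^{-2}\leq CR^{-1}$. With \eqref{eq:defect}, we find $\avg{\mathbf 1_{\mathcal T}}\leq CR^{-1/4}h^{-2}$. Outside $\mathcal T$, we have $(\mu-F'(k))_+\leq|\mu-\bar\mu|$. Therefore
\[
Y(R,k)\leq\avg{|\mu-\bar\mu|}+C\avg{\mathbf 1_{\mathcal T}}^{1/2}\avg{1+\mu^2}^{1/2}\leq CR^{-1/8+\alpha}\leq R^{-1/16}.\qedhere
\]
\end{proof}

We can now prove the maximum principle in the mean.

\begin{theorem}\label{th:mean}
Let {\rm(S)}, {\rm(B)}, {\rm(P)} and {\rm(I)} hold, and let $\alpha=1/500$. There is a constant $C$, independent of $L$ and of $\xi\in[\xi_0,\infty]$, such that for all $x\in\overline\Omega$, $1\leq R\leq L$ and $t\geq0$,
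\begin{gather}
k_--CR^{-\alpha}\leq\fint_{D_R(x)}\phi(t)\leq k_++CR^{-\alpha},\label{eq:main:1}\\
\fint_t^{t+R^2}\!\!\fint_{D_R(x)}\Big(\dist\big(\phi,[k_-,k_+]\big)+\dist\big(\mu,[F'(k_-),F'(k_+)]\big)\Big)\leq CR^{-\alpha},\label{eq:main:2}\\
\int_{B_1(x)}\big(|\nabla\phi(t)|^2+\phi(t)^2\big)\dm+\int_t^{t+1}\Big(b_{B_1(x)}(\mu)+\int_{B_1(x)}\mu^2\dm\Big)\leq C.\label{eq:main:3}
\end{gather}
\end{theorem}

\begin{proof}
\emph{Step 1: The iteration.} Assume (H) with $r$ large, and let $r\leq R\leq L$. Put $R_j:=2^jR$, and let $m$ be the index with $L^2<R_m\leq2L^2$. Define the levels
\[
l_j:=k_++2\sum_{i=j}^mR_i^{-\alpha}\leq k_++CR^{-\alpha}.
\]
We take $r$ so large that $l_0+R^{-\alpha}\leq k_++\kappa$. Lemma \ref{lem:start} gives $Y(R_m,l_m)\leq R_m^{-1/16}$. Applying Lemma \ref{lem:step} for $j=m-1,\dots,0$, we obtain
\begin{equation}\label{eq:Y}
Y(R,l_0)\leq R^{-1/16}.
\end{equation}
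Let $k:=l_0+R^{-\alpha}$, $D:=D_R(x)$ and $J:=((T-R^2)_+,T)$. By \eqref{eq:wplus}, H\"older's inequality and Lemma \ref{lem:balls},
\begin{equation}\label{eq:excess}
\avg{(\phi-k)_+}\leq C\big(R^{-1/16+\alpha}\big)^{3/4}+CR^{-1/8}\leq CR^{-1/25}.
\end{equation}

\emph{Step 2: The final time.} Let $\tau:=R^{2-1/50}$. There is $t\in[(T-\tau)_+,T]$ with
\[
\fint_D(\phi(t)-k)_+\leq CR^{-1/50}.
\]
If $T>\tau$, this follows from \eqref{eq:excess}, and otherwise we take $t=0$.

Let $\zeta$ be a function with values in $[0,1]$ that vanishes outside $B_R(x)$ and has Lipschitz constant at most $4R^{-1+2\alpha}$. By \eqref{eq:weak:1} and Lemma \ref{lem:energy},
\[
|(\phi(T)-\phi(t),\zeta)|\leq C|D|R^{-1+2\alpha}\tau^{1/2}=C|D|R^{-3\alpha}.
\]
The surface part of the left-hand side is at most $C|D|R^{-1/6}$ by \eqref{eq:surface}. Consequently,
\begin{equation}\label{eq:final}
\int_\Omega\zeta\,(\phi(T)-k_+)\dx\leq C|D|R^{-\alpha}.
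\end{equation}
The corresponding lower bound follows by symmetry.

\emph{Step 3: Removing {\rm(H)}.} We apply \eqref{eq:final} with $R=r$ and $\zeta=\zeta_B$. This gives
\[
k_--Cr^{-\alpha}\leq\phi(T)_B\leq k_++Cr^{-\alpha}
\]
for all balls $B\subset\Omega$ of radius $r$, with $C$ independent of $r$. We now fix $r$ so large that all previous requirements hold and $Cr^{-\alpha}\leq\kappa/2$. This choice does not depend on $L$, $\xi$ or $T$.

Suppose that $L\geq C_0r$. The means $\phi(t)_B$ are continuous in $t$, uniformly in $B$, and they initially lie in $[k_-,k_+]$. So (H) holds for small $T$. As long as it holds, the means stay in $[k_--\kappa/2,k_++\kappa/2]$. Hence (H) holds for every $T$.

Estimate \eqref{eq:main:3} is now a consequence of Lemma \ref{lem:energy} with $R=r$. For $R\geq r$, estimate \eqref{eq:main:2} follows from \eqref{eq:Y} and \eqref{eq:excess} with $T=t+R^2$. To obtain \eqref{eq:main:1}, we use \eqref{eq:final} with
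\[
\zeta:=\min\{1,R^{-1+2\alpha}(R-|\cdot-x|)_+\}.
\]
The set $D\cap\{\zeta<1\}$ has volume at most $C|D|R^{-2\alpha}$. By \eqref{eq:bulk}, it contributes at most $CR^{-3\alpha/2}$ to the mean. For $R<r$, both \eqref{eq:main:1} and \eqref{eq:main:2} follow from \eqref{eq:main:3} after enlarging $C$.

\emph{Step 4: Small domains.} If $L<C_0r$, it suffices to prove \eqref{eq:main:3}. The global energy identity gives
\[
\sup_{t\geq0}\E(\phi(t))+\int_0^\infty b(\mu)\leq C.
\]
Let $\bar\phi\in[k_-,k_+]$ be the conserved mean of $\phi$ with respect to $\mathsf m$. We claim that $\norm{f(\phi)}_{\LL^1}\leq C(1+b(\mu)^{1/2})$. Under (P1), this follows from the energy bound and \eqref{eq:sobolev:global}. Under (P2), it follows by testing \eqref{eq:weak:2} with $\phi-\bar\phi$ and using \eqref{eq:poincare}. Testing with $1$ then bounds the mean of $\mu$, and \eqref{eq:poincare} completes the proof.
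\end{proof}

\begin{remark}\label{rem:eps}
In the original variables, \eqref{eq:main:1} is \eqref{eq:intro:mean}. The choice $R=L$ in \eqref{eq:main:2} gives
\[
\int_t^{t+1}\!\!\int_{\Omega_0}\dist(\phi,[k_-,k_+])\leq C\varepsilon^\alpha\qquad\text{for all }t\geq0.
\]
Every Young measure generated by solutions as $\varepsilon\searrow0$ is thus supported in $[k_-,k_+]$, although the formal limit equation $\partial_t\phi=\Delta F'(\phi)$ is forward-backward parabolic.

For $W_{\log}$, we have $[k_-,k_+]\subset(-1,1)$. Means over a fixed, sufficiently large number of interface widths therefore stay away from $\pm1$, uniformly in $\varepsilon$ and $t$. We do not claim pointwise separation.
\end{remark}

\section{Pointwise bounds and linear schemes}\label{sec:pointwise}

In this section we assume (P1). It remains to pass from the unit scale to points. We begin with an elliptic interpolation estimate.

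\begin{lemma}\label{lem:elliptic}
Let $u\in\V$ satisfy $a(u,\psi)=(g_1+g_2,\psi)$ for all $\psi\in\V$. Let $x\in\overline\Omega$, and set $U:=\norm u_{\LL^2(B_2(x))}$, $H_1:=\norm{g_1}_{\LL^2(B_2(x))}$ and $H_2:=\norm{g_2}_{\LL^6(B_2(x))}$. Then
\[
\norm u_{\LL^\infty(B_1(x))}\leq C\big(U+U^{1/4}H_1^{3/4}+U^{1/2}H_2^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We use De Giorgi's iteration and may assume $U>0$. For $K>0$, let $K_j:=K(1-2^{-j})$, $B^j:=B_{1+2^{-j}}(x)$ and
\[
z_j:=K^{-1}\norm{(u-K_j)_+}_{\LL^2(B^j)}\leq U/K.
\]
Let $\eta$ be a cut-off function between $B^{j+1}$ and $B^j$, and put $v:=\eta(u-K_{j+1})_+$. The measure $\mathsf a:=\mathsf m(\{v>0\})$ is at most $4^{j+1}z_j^2$. Testing with $\eta v$ and using \eqref{eq:sobolev:global} gives
\[
\norm v_{\LL^6}\leq C\big(2^jKz_j+H_1\mathsf a^{1/3}+H_2\mathsf a^{2/3}\big).
\]
Since $Kz_{j+1}\leq\norm v_{\LL^6}\mathsf a^{1/3}$, the numbers $y_j:=Kz_j/U\leq1$ satisfy
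\[
y_{j+1}\leq C^{j+1}\Big(\frac{U^{2/3}}{K^{2/3}}+\frac{U^{1/3}H_1}{K^{4/3}}+\frac{UH_2}{K^2}\Big)y_j^{4/3}.
\]
If $K$ is a large multiple of the asserted bound, the bracket is small and $y_j\to0$. Hence $u\leq K$ on $B_1(x)$. The same argument applies to $-u$.
\end{proof}

\begin{theorem}\label{th:pointwise}
Let {\rm(S)}, {\rm(B)}, {\rm(P1)} and {\rm(I)} hold. There is a constant $K$, independent of $L$ and of $\xi\in[\xi_0,\infty]$, such that
\[
\norm{\phi(t)}_{L^\infty(\Omega)}+\norm{\phi(t)}_{L^\infty(\Gamma)}\leq K\qquad\text{for all }t\geq1.
\]
The bound holds for all $t\geq0$ if, in addition, there is $g_0\in\LL^2$ with
\begin{equation}\label{eq:data}
a(\phi_0,\psi)=(g_0,\psi)\quad\text{for all }\psi\in\V,\qquad\sup_x\int_{B_1(x)}g_0^2\dm\leq M.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x\in\overline\Omega$ and a time $t_1$. Let $\rho$ be the weight of scale $R$ centred at $x$, where $R$ will be a large constant. Summing \eqref{eq:main:3} over unit balls gives
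\[
\int_t^{t+1}\big(b_\rho(\mu)+\norm\mu_\rho^2\big)\leq C\qquad\text{for all }t\geq0.
\]
By \eqref{eq:main:3} and \eqref{eq:sobolev:global}, $\phi(t)$ is bounded in $\LL^6$ on unit balls. By (P1), H\"older's inequality and \eqref{eq:sobolev:global} again,
\begin{equation}\label{eq:f}
\begin{gathered}
\norm{f(\phi(t))}_\rho\leq C,\\
\norm{f(\phi(t))-f(\phi(s))}_\rho^2\leq C\big(a_\rho(\phi(t)-\phi(s))+\norm{\phi(t)-\phi(s)}_\rho^2\big).
\end{gathered}
\end{equation}

\emph{Step 1: Reduction to a linear problem.} If $t_1\geq1$, we choose $t_0\in(t_1-1,t_1)$ such that \eqref{eq:weak:2} holds at $t_0$ and $\norm{\mu(t_0)}_\rho\leq C$. We then put $g_0:=\mu(t_0)-f(\phi(t_0))$. If $t_1<1$ and \eqref{eq:data} holds, we put $t_0:=0$. In both cases, $a(\phi(t_0),\cdot)=(g_0,\cdot)$ with $\norm{g_0}_\rho\leq C$. For $t>0$, let
\[
u(t):=\phi(t_0+t)-\phi(t_0),\qquad\nu(t):=\mu(t_0+t),\qquad g(t):=f(\phi(t_0+t))+g_0.
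\]
Their Laplace transforms at $\lambda=1+\mathrm i\omega$, $\omega\in\R$, satisfy
\begin{equation}\label{eq:laplace}
\lambda(\hat u,\Psi)+b(\hat\nu,\Psi)=0,\qquad(\hat\nu,\psi)=a(\hat u,\psi)+(\hat g,\psi),
\end{equation}
where the forms are extended sesquilinearly. Let $\tilde g(t):=e^{-t}g(t)\mathbf 1_{\{t>0\}}$. By \eqref{eq:f} and \eqref{eq:nikolskii},
\[
\int_\R\norm{\tilde g(t+h)-\tilde g(t)}_\rho^2\dt\leq Ch\qquad\text{for }0<h<1.
\]
Thus $\tilde g$ is bounded in $H^{7/16}(\R;L^2(\rho\,\mathrm d\mathsf m))$, that is,
\begin{equation}\label{eq:ghat}
\int_\R|\lambda|^{7/8}\norm{\hat g}_\rho^2\,\mathrm d\omega\leq C.
\end{equation}

\emph{Step 2: A resolvent estimate.} Let $Q^2:=|\lambda|a_\rho(\hat u)+b_\rho(\hat\nu)$. The constants in this step do not depend on $R$ until $R$ is fixed.

For a ball $B\subset\Omega$ of radius $1/C_0$, the test function $\psi=\zeta_B$ in \eqref{eq:laplace} gives $|\hat\nu_B|^2\leq C\int_B(|\nabla\hat u|^2+|\hat g|^2)$. Summing \eqref{eq:poincare}, we obtain
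\[
\norm{\hat\nu}_\rho\leq C\big(Q+\norm{\hat g}_\rho\big).
\]
The choice $\Psi=\rho\hat u$ gives $|\lambda|\norm{\hat u}_\rho^2\leq CQ(|\lambda|^{-1/2}Q+\norm{\hat u}_\rho)$. As $|\lambda|\geq1$, it follows that
\[
\norm{\hat u}_\rho\leq C|\lambda|^{-3/4}Q.
\]
Finally, we take $\Psi=\rho\hat\nu$ and $\psi=\rho\hat u$, and eliminate $(\hat u,\rho\hat\nu)$. Since $\operatorname{Re}\lambda>0$,
\begin{align*}
\tfrac1{\sqrt2}Q^2\leq|\lambda a_\rho(\hat u)+b_\rho(\hat\nu)|
&\leq\frac CR\Big(\norm{\hat\nu}_\rho Q+|\lambda|^{1/2}\norm{\hat u}_\rho Q\Big)+|\lambda|\norm{\hat u}_\rho\norm{\hat g}_\rho\\
&\leq\frac CRQ^2+C|\lambda|^{1/4}Q\norm{\hat g}_\rho.
\end{align*}
We fix $R$ so large that the first term can be absorbed. Then $Q\leq C|\lambda|^{1/4}\norm{\hat g}_\rho$, and with \eqref{eq:sobolev:global},
\[
\norm{\hat u}_{\LL^2(B_2(x))}\leq C|\lambda|^{-1/2}\norm{\hat g}_\rho,\qquad
\norm{\hat\nu}_{\LL^6(B_2(x))}\leq C|\lambda|^{1/4}\norm{\hat g}_\rho.
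\]

\emph{Step 3: Conclusion.} We apply Lemma \ref{lem:elliptic} to the real and imaginary parts of $\hat u$, with $g_1=-\hat g$ and $g_2=\hat\nu$. This gives
\[
\norm{\hat u}_{\LL^\infty(B_1(x))}\leq C|\lambda|^{-1/8}\norm{\hat g}_\rho.
\]
The function $u$ is continuous with values in $\LL^2$, and $u(0)=0$. Fourier inversion and \eqref{eq:ghat} therefore give, for every $t\geq0$,
\[
e^{-t}\norm{u(t)}_{\LL^\infty(B_1(x))}\leq C\int_\R|\lambda|^{-1/8}\norm{\hat g}_\rho\,\mathrm d\omega\leq C\Big(\int_\R|\lambda|^{-9/8}\,\mathrm d\omega\Big)^{1/2}\leq C.
\]
Lemma \ref{lem:elliptic} also bounds $\phi(t_0)$ on $B_1(x)$. Taking $t=t_1-t_0\leq1$ completes the proof.
\end{proof}

In the original variables, this is \eqref{eq:intro:sup}. Under Neumann conditions, \eqref{eq:data} holds if $\nabla\phi_0\cdot\nn=0$ and $\varepsilon^2\Delta\phi_0$ is bounded. We first apply the theorem to the Cauchy problem studied in \cite{CM,PZ}.

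\begin{corollary}\label{cor:cauchy}
Let $F$ satisfy {\rm(P1)}, and let $\phi_0\in C^2(\R^d)$ be bounded together with its first and second derivatives. Then $\partial_t\phi=\Delta(-\Delta\phi+F'(\phi))$ has a weak solution $\phi\in L^\infty(\R^d\times(0,\infty))$ with initial datum $\phi_0$.
\end{corollary}

\begin{proof}
Let $\Omega_0$ be the ball of diameter one centred at the origin. Let $\eta\in C_c^\infty(\Omega_0;[0,1])$ equal one near the origin. The data $\eta(\cdot/L)\phi_0$ satisfy (I) and \eqref{eq:data} uniformly in $L$. The corresponding solutions of the Neumann problem are uniformly bounded by Theorem \ref{th:pointwise}. By \eqref{eq:main:3} and \eqref{eq:nikolskii}, a subsequence converges in $L^2_{\rm loc}$ as $L\to\infty$. This suffices to pass to the limit in the distributional formulation.
\end{proof}

The second consequence justifies the truncation used for linear schemes.

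\begin{corollary}\label{cor:scheme}
Let {\rm(S)}, {\rm(B)}, {\rm(P1)}, {\rm(I)} and \eqref{eq:data} hold. There are nonnegative potentials $\widetilde F,\widetilde G\in C^2(\R)$ with bounded second derivatives and a constant $S$, all independent of $L$ and $\xi$, with the following properties. Here $\tilde f$ and $\widetilde\E$ are formed from $\widetilde F$ and $\widetilde G$.
\begin{enumerate}
\item[(i)] Replacing $f$ by $\tilde f$ in \eqref{eq:weak} changes neither the solution nor its energy.
\item[(ii)] For every $\tau>0$, the linear scheme
\begin{align*}
(\phi^j-\phi^{j-1},\Psi)+\tau b(\mu^j,\Psi)&=0,\\
(\mu^j,\psi)&=a(\phi^j,\psi)+\big(\tilde f(\phi^{j-1})+S(\phi^j-\phi^{j-1}),\psi\big),
\end{align*}
with test functions $\Psi\in\HH$ and $\psi\in\V$, satisfies $\widetilde\E(\phi^j)+\tau b(\mu^j)\leq\widetilde\E(\phi^{j-1})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be the constant of Theorem \ref{th:pointwise}, and let $\eta\in C_c^\infty(\R;[0,1])$ equal one near $[-K,K]$. We set $\widetilde F(s):=\eta(s)F(s)+(1-\eta(s))s^2$ and define $\widetilde G$ in the same way. Then $\phi$ solves the modified problem, whose solution is unique by the argument in Section \ref{sec:setting}. This proves (i).

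For (ii), we take $S:=\frac12\sup|\tilde f'|$, test with $\mu^j$ and $\phi^j-\phi^{j-1}$, and apply Taylor's formula.
\end{proof}

The computation in (ii) is classical (cf.~\cite{SY,BZ}). The new information is that the truncation level, and with it $S$, can be fixed independently of the interface width and of the final time without altering the exact solution. For these data, any convergence result for the truncated problem is therefore a convergence result for the original one.

\begin{remark}
The exponent $\alpha$ has not been optimized, and we do not know whether $2/\sqrt3$ can be lowered to $1$ in \eqref{eq:intro:mean}. The condition $\xi\geq\xi_0$ is used to control $\theta$ by the bulk potential, so the model of Liu and Wu \cite{LW}, where $\xi=0$, is not covered. If the surface energy is scaled differently from \eqref{eq:dbc}, the rescaled coefficients depend on $\varepsilon$, and our constants need not be uniform.
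\end{remark}

\end{document}
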